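\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}

\title[Interpolation by a modified Newton series]
{Interpolation with growth conditions by a modified Newton series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $p$ be a radial doubling weight (Definition \ref{defweight}), and let $A_p(\C)$ be the algebra of entire functions with $|f|\le Ae^{Bp}$ for some $A,B>0$. The choice $p(z)=|z|$ gives the functions of exponential type. Consider a multiplicity variety $V=\{(z_j,m_j)\}_{j\ge1}$: the $z_j$ are distinct, their moduli are nondecreasing and tend to infinity, and the $m_j$ are positive integers. Which sequences $W=\{w_{j,l}\}$ can be written as
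\[
\rho(f)=\Bigl\{\frac{f^{(l)}(z_j)}{l!}\Bigr\}_{j\ge 1,\ 0\le l<m_j}\qquad\text{with } f\in A_p(\C)\,?
\]

Berenstein and Taylor \cite{Be-Ta} gave an answer in terms of divided differences when $V$ is the exact zero set of a function of $A_p(\C)$. Berenstein and Li \cite[Corollary 4.8]{Be-Li} characterized the varieties on which every sequence of the natural growth can be interpolated. One of their two conditions is the bound
\begin{equation}\label{N}
N(0,R)\le Ap(R)+B\qquad (R>0)
\end{equation}
on the integrated counting function of $V$. By Jensen's formula, it holds whenever a nonzero function of $A_p(\C)$ vanishes on $V$. For the weights $|z|^\alpha$, the subject goes back to Leont'ev \cite{Le} and to Borisevich and Lapin \cite{Bo-La}.

Ouna\"{\i}es solved the problem under condition \eqref{N} alone. List the points of $V$ with repetitions as $a_0,a_1,\dots$, and let $\phi_k$ be the divided difference of $W$ at $a_0,\dots,a_k$.

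\begin{theorem}[{\cite[Theorem 1.11]{Ou}}]
If \eqref{N} holds, then $\rho(A_p(\C))$ consists exactly of the sequences $W$ such that, for some $A,B>0$,
\begin{equation}\label{Im}
|\phi_k|\,2^{nk}\le Ae^{Bp(2^n)}\qquad\text{for all integers } k,n\ge0 \text{ with } |a_k|\le 2^n .
\end{equation}
\end{theorem}

The purpose of this note is to give a short elementary proof, for the same weights and for arbitrary multiplicities. In \cite{Ou}, Newton polynomials are glued by a partition of unity, a subharmonic function with singularities on $V$ is constructed, and H\"ormander's $L^2$ estimate for the $\bar\partial$-equation is applied. Here the interpolating function is given by a formula:
\begin{equation}\label{series}
f(z)=\sum_{k\ge0}\phi_k\,(z-a_0)\cdots(z-a_{k-1})\,E_k(z).
\end{equation}
This is the Newton series of $W$, with convergence factors $E_k$. Finitely many of them equal $1$. The others are
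\[
E_k=1-G_kT_k,\qquad G_k(z)=\prod_{\nu\ge k}\bigl(1-(z/a_\nu)^s\bigr),
\]
where $s$ is a fixed integer and $T_k$ is a Taylor polynomial of $1/G_k$ at the origin. The factor $E_k$ does not change the restriction of the $k$th term to $V$, and it gives that term a zero of high order at the origin. We estimate the term directly for $|z|\ge|a_k|/2$, and by the Schwarz lemma for $|z|\le|a_k|/2$. The product $G_k$ is inverted only in a disc free of its zeros, so no minimum modulus theorem and no grouping of the points are needed.

The ingredients are classical. Subtracting Taylor polynomials to force convergence is Mittag-Leffler's device. Factors vanishing to high order at the origin are standard in the Lagrange series of Leont'ev's theory, surveyed in \cite{Ma}. It is also standard to enlarge a zero set by rotating it through roots of unity. In particular, Lemma \ref{product} is a known type of estimate, which we prove for completeness; see \cite{Ru-Ta} for the general theory of zero sets under \eqref{N}. A series of local Newton polynomials with entire multipliers appears in \cite{Ma-Or-Ou}. There $V$ is a finite union of interpolating sequences, and that hypothesis supplies the multipliers. Our contribution is the combination \eqref{series} and its estimate. We do not know it from the literature, although we have not been able to compare it with the proofs in \cite{Bo-La,Le}.

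Throughout, $A$, $B$, $C$ are positive constants which may differ from line to line, and $\ln^+=\max(\ln,0)$.

\section{Preliminaries and definitions.}

\begin{definition}\label{defweight}
As in \cite{Ou}, a \emph{weight} is a subharmonic function $p:\C\to[0,\infty)$ with
\[
\text{(a) }\ \ln(1+|z|^2)\le Cp(z),\qquad
\text{(b) }\ p(z)=p(|z|),\qquad
\text{(c) }\ p(2z)\le Cp(z).
\]
\end{definition}

Replacing $p$ by $1+p$ changes neither $A_p(\C)$ nor conditions \eqref{N} and \eqref{Im}, so \emph{we assume $p\ge1$}. By (a), polynomials belong to $A_p(\C)$.

A radial subharmonic function is nondecreasing in $|z|$ and convex in $\ln|z|$. Monotonicity and iteration of (c) give $\alpha>0$ such that
\begin{equation}\label{doubling}
p(\lambda t)\le(2\lambda)^\alpha p(t)\qquad(\lambda\ge1,\ t\ge0).
\end{equation}
Convexity gives a supporting line at each $r>0$: if $\tau(r)=rp'_+(r)\ge0$, where $p'_+$ is the right derivative, then
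\begin{equation}\label{tangent}
p(r)+\tau(r)\ln(t/r)\le p(t)\qquad(t>0).
\end{equation}

We number the pairs $(j,l)$, $0\le l<m_j$, by $k=m_1+\dots+m_{j-1}+l=0,1,2,\dots$, and put
\[
a_k=z_j,\qquad w_k=w_{j,l},\qquad L_k(f)=\frac{f^{(l)}(z_j)}{l!},\qquad
\omega_k(z)=\prod_{0\le\nu<k}(z-a_\nu).
\]
Thus $\rho(f)=W$ means that $L_k(f)=w_k$ for all $k$. We write $k_0$ for the first index with $|a_{k_0}|\ge1$.

\begin{definition}
The \emph{integrated counting function} of $V$ is
\[
N(0,R)=\sum_{\nu:\,a_\nu\ne0}\ln^+\frac{R}{|a_\nu|}+\sum_{\nu:\,a_\nu=0}\ln R .
\]
\end{definition}

All the terms are nonnegative when $R\ge1$. Since $p\ge1$, condition \eqref{N} reads $N(0,R)\le Cp(R)$.

\begin{definition}
We have $L_k(\omega_k)\neq0$, and $L_k(\omega_\nu)=0$ for $\nu>k$. The \emph{divided differences} $\phi_k$ of $W$ form the unique solution of the triangular system
\begin{equation}\label{newton}
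\sum_{\nu\ge0}\phi_\nu L_k(\omega_\nu)=w_k\qquad(k\ge0).
\end{equation}
The space of all $W$ satisfying \eqref{Im} for some $A,B>0$ is denoted by $\tilde A_p(V)$.
\end{definition}

Solving \eqref{newton} line by line is the recursion that defines the numbers $\phi_{j,l}$ in \cite{Ou}. Hence $\phi_k=\phi_{j,l}$, and $\tilde A_p(V)$ is the space introduced there. We shall prove the following two statements.

\begin{proposition}\label{nec}
For every $V$, we have $\rho(A_p(\C))\subset\tilde A_p(V)$.
\end{proposition}

\begin{theorem}\label{main}
Under condition \eqref{N}, the following properties of $W$ are equivalent:
\begin{itemize}
\item[(i)] $W\in\rho(A_p(\C))$;
\item[(ii)] $W\in\tilde A_p(V)$;
\item[(iii)] there is $B>0$ such that $|\phi_k|\,|a_k|^k\le e^{Bp(a_k)}$ for all $k\ge k_0$.
\end{itemize}
\end{theorem}

\section{Proof of the main results.}

\begin{proof}[Proof of Proposition \ref{nec}]
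This is the usual argument with Hermite's formula. Let $W=\rho(f)$ with $f\in A_p(\C)$, and let $R>0$ satisfy $R\ge|a_k|$. By \eqref{newton}, the function $f-\sum_{\nu\le k}\phi_\nu\omega_\nu$ is annihilated by $L_0,\dots,L_k$, so its quotient by $\omega_{k+1}$ is entire. Integrate this quotient over $|\zeta|=2R$. Since $\omega_k/\omega_{k+1}=1/(\zeta-a_k)$, and $\omega_\nu/\omega_{k+1}=O(\zeta^{-2})$ at infinity for $\nu<k$, we get
\[
\phi_k=\frac1{2\pi i}\int_{|\zeta|=2R}\frac{f(\zeta)}{\omega_{k+1}(\zeta)}\,d\zeta .
\]
On this circle $|\omega_{k+1}|\ge R^{k+1}$. Therefore, by (c),
\begin{equation}\label{hermite}
|\phi_k|R^k\le2\max_{|\zeta|=2R}|f(\zeta)|\le Ae^{Bp(R)},
\end{equation}
with $A,B$ independent of $k$ and $R$. Taking $R=2^n$ gives \eqref{Im}.
\end{proof}

From now on we assume \eqref{N} and fix an integer $s>\alpha$. The converse rests on two lemmas.

\begin{lemma}\label{product}
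There is $C>0$ such that, for all $t\ge0$,
\[
M(t):=\prod_{\nu\ge k_0}\bigl(1+(t/|a_\nu|)^s\bigr)\le e^{Cp(t)} .
\]
\end{lemma}

\begin{proof}
The sum $N_0(R)=\sum_{\nu\ge k_0}\ln^+(R/|a_\nu|)$ vanishes for $R\le1$ and is at most $N(0,R)$ for $R\ge1$. Thus $N_0\le Cp$. An integration by parts shows that
\[
\ln(1+x)=\int_0^\infty\frac{\ln^+(xv)}{(1+v)^2}\,dv\qquad(x\ge0).
\]
Sum this identity over $x=(t/|a_\nu|)^s$, and use \eqref{doubling} with $\lambda=(1+v)^{1/s}$:
\[
\ln M(t)=s\int_0^\infty\frac{N_0(tv^{1/s})}{(1+v)^2}\,dv
\le Cp(t)\int_0^\infty(1+v)^{\alpha/s-2}\,dv .
\]
The last integral is finite because $s>\alpha$.
\end{proof}

\begin{lemma}\label{factor}
Let $k\ge k_0$ and $r_k=|a_k|/2$. For every real $\sigma\ge0$ there is an entire function $E_{k,\sigma}$ such that
\begin{itemize}
\item[(i)] $\rho(\omega_kE_{k,\sigma})=\rho(\omega_k)$;
\item[(ii)] $E_{k,\sigma}$ vanishes at the origin to an order greater than $\sigma$;
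\item[(iii)] $|E_{k,\sigma}(z)|\le 2M(2|z|)^2\,(|z|/r_k)^\sigma$ for $|z|\ge r_k$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{product}, the product $G_k(z)=\prod_{\nu\ge k}(1-(z/a_\nu)^s)$ converges locally uniformly, and $|G_k(z)|\le M(|z|)$. It has no zeros in the disc $|z|<|a_k|$, where we write $1/G_k(z)=\sum_{d\ge0}b_dz^d$. Set
\[
T(z)=\sum_{0\le d\le\sigma}b_dz^d,\qquad E_{k,\sigma}=1-G_kT .
\]
Every factor $z-a_\nu$ occurs in $\omega_k$ (if $\nu<k$) or in $G_k$ (if $\nu\ge k$). So $\omega_kG_k$ vanishes on $V$ with the full multiplicities, which gives (i). Near the origin $E_{k,\sigma}=G_k\sum_{d>\sigma}b_dz^d$, which gives (ii).

For $\nu\ge k$ put $x_\nu=|a_k/a_\nu|^s$. Then $(r_k/|a_\nu|)^s\le x_\nu/2$, and $(1-x_\nu/2)(1+x_\nu)\ge1$ because $x_\nu\le1$. Expanding each factor of $1/G_k$ in a geometric series, we obtain
\[
\sum_{d\ge0}|b_d|\,r_k^d\le\prod_{\nu\ge k}(1-x_\nu/2)^{-1}\le\prod_{\nu\ge k}(1+x_\nu)\le M(2r_k).
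\]
For $|z|\ge r_k$ it follows that $|E_{k,\sigma}(z)|\le1+M(|z|)M(2r_k)(|z|/r_k)^\sigma$. This implies (iii), as $M$ is nondecreasing and $M\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{nec} shows that (i) implies (ii). To pass from (ii) to (iii), apply \eqref{Im} with $|a_k|\le2^n<2|a_k|$, and use (c) and $p\ge1$.

Assume (iii). Let $k\ge k_0$ and $t=|z|\ge r_k$. The points $a_0,\dots,a_{k-1}$ have modulus at most $|a_k|\le2t$, so $|\omega_k(z)|\le(3t)^k$. Each of them contributes at least $\ln(6t/|a_k|)$ to $N(0,6t)$; this includes points at the origin, since $|a_k|\ge1$. Hence
\[
2^k|\phi_k\omega_k(z)|\le e^{Bp(a_k)}\Bigl(\frac{6t}{|a_k|}\Bigr)^k\le e^{Bp(2t)+N(0,6t)} .
\]
Multiply by the bound in Lemma \ref{factor}(iii). By \eqref{N}, \eqref{doubling} and Lemma \ref{product}, there is a constant $K>0$, \emph{independent of $k$ and of $\sigma$}, such that
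\begin{equation}\label{outside}
|\phi_k\omega_k(z)E_{k,\sigma}(z)|\le2^{-k}e^{Kp(z)}(|z|/r_k)^\sigma\qquad(|z|\ge r_k).
\end{equation}

Now choose $\sigma_k=K\tau(r_k)$, and put $E_k=E_{k,\sigma_k}$ and $u_k=\phi_k\omega_kE_k$. With this choice \eqref{tangent} becomes
\begin{equation}\label{monomial}
e^{Kp(r_k)}(|z|/r_k)^{\sigma_k}\le e^{Kp(z)}\qquad(z\ne0).
\end{equation}
For $|z|\ge r_k$, inequalities \eqref{outside} and \eqref{monomial} give
\begin{equation}\label{term}
|u_k(z)|\le2^{-k}e^{2Kp(z)} .
\end{equation}
On the circle $|z|=r_k$ we have $|u_k|\le2^{-k}e^{Kp(r_k)}$ by \eqref{outside}, and $u_k$ vanishes at the origin to an order greater than $\sigma_k$. The Schwarz lemma and \eqref{monomial} then give
\[
|u_k(z)|\le2^{-k}e^{Kp(r_k)}(|z|/r_k)^{\sigma_k}\le2^{-k}e^{Kp(z)}\qquad(0<|z|\le r_k).
\]
So \eqref{term} holds in the whole plane.

For $k<k_0$ take $E_k=1$, so that $u_k=\phi_k\omega_k$ is a polynomial. By \eqref{term}, the series $f=\sum_{k\ge0}u_k$ converges locally uniformly and $f\in A_p(\C)$. We may differentiate it term by term. By Lemma \ref{factor}(i) and \eqref{newton},
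\[
L_k(f)=\sum_{\nu\ge0}L_k(u_\nu)=\sum_{\nu\ge0}\phi_\nu L_k(\omega_\nu)=w_k\qquad(k\ge0).
\]
Thus $\rho(f)=W$.
\end{proof}

\begin{remark}
The factors $E_k$ depend only on $p$, $V$ and the constant $B$ in (iii). Also, by Lemma \ref{product}, $\omega_{k_0}G_{k_0}$ is a nonzero element of $A_p(\C)$ vanishing on $V$. Together with Jensen's formula, this recovers the fact that \eqref{N} holds exactly when $V$ is not a uniqueness set \cite[Theorem 1.12]{Ou}.
\end{remark}

\begin{remark}
For simple points, the introduction of \cite{Ou} abbreviates the criterion to $|S(R)|\le Ae^{Bp(R)}$ for all $R>0$, where
\[
S(R)=\sum_{|a_k|<R}w_k\prod_{|a_\nu|<R,\ \nu\ne k}\frac{R}{a_k-a_\nu}.
\]
By Lagrange's formula, $S(R)=\phi_kR^k$ for $|a_k|<R\le|a_{k+1}|$. The bound on $S$ is therefore necessary, by \eqref{hermite}. If the moduli $|a_k|$ are distinct it is also sufficient, since letting $R$ decrease to $|a_k|$ yields Theorem \ref{main}(iii).

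If moduli coincide, $S$ omits some of the $\phi_k$, and the abbreviated criterion can fail. For example, take $p(z)=|z|$ and let $V$ be the set of nonzero integers. Then $S$ vanishes identically for all even data, however fast they grow. The full criterion \eqref{Im}, used in \cite[Theorem 1.11]{Ou} and above, is not affected.
\end{remark}

\end{document}
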